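\documentclass[a4paper,numberwithinsect]{lipics-v2021}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\spn}{span}

\title{Twin-Width and Poset Width: A Short Proof of the Linear Bound}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Combinatorics}
\keywords{twin-width, poset, width, contraction sequence}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Twin-width measures how well a graph, a poset or another binary structure can be reduced to one vertex by merging vertices with similar neighbourhoods.
In 2021, Balab\'an and Hlin\v en\'y proved that a poset of width $d$ on $n$ vertices has twin-width at most $9d-6$, and that a contraction sequence witnessing this can be found in time $\cO(dn^2)$.
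They later lowered the leading constant to~$8$.
Their argument analyses the structure of the red edges and how they arise along the sequence.
We give a proof which needs no such analysis.
It consists of one telescoping sum and one averaging step, and it improves the bound to $6d-6$.
The resulting greedy algorithm runs in time $\cO(n^2)$ given a partition into $d$ chains, and in time $\cO(dn^2)$ otherwise.
\end{abstract}

\section{Introduction}\label{sec:intro}

Twin-width was defined in 2020 by Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1}.
Informally, we start with the partition of the vertices into singletons and merge two parts at a time until one part is left.
Two parts are joined by a \emph{red edge} if the relation between their vertices is not uniform.
The twin-width is the least bound on the red degrees that can be maintained throughout this process.
Precise definitions follow in Section~\ref{sec:prelim}.

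A central result of~\cite{tww1} is that FO model checking is fixed-parameter tractable on structures given with a merging sequence of bounded red degree.
This covers the earlier theorem of Gajarsk\'y et al.~\cite{posetFO} on posets of bounded \emph{width}, that is, with antichains of bounded size.
The bound obtained in~\cite{tww1} for posets of width $d$ is, however, doubly exponential in~$d$.

Balab\'an and Hlin\v en\'y~\cite{BHarxiv} showed that the true dependence is linear.
Their main theorem gives the upper bound $9d-6$ with an $\cO(dn^2)$-time algorithm, and the conference version~\cite{BHipec} has the leading constant~$8$.
They also constructed posets of width $d$ and twin-width at least $d-1$, and determined the worst case for $d=2$; we do not revisit these two results.
The upper bound is proved by the \emph{red potential method}, developed further with Jedelsk\'y in~\cite{BHJ}.
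One partitions the poset into $d$ chains and, by averaging, finds two consecutive parts of a chain whose union has a small red degree.

The difficulty in that approach is that the red degree is an awkward quantity to follow.
To average it, \cite{BHarxiv} orients the red edges, proves a five-part lemma on their structure, bounds their total number, and treats new and inherited edges separately.
Moreover, the red degree of a part may grow when \emph{other} parts are merged, and so a further argument classifies the red edges by the time of their creation.

The contribution of this paper is a proof in which all these steps disappear.
We keep the greedy scheme, but we guide it by another quantity, the \emph{span}.
It compares the two ends of a part against a set of single vertices, called markers.
The set of markers only shrinks, so spans never grow.
The average span is small because each marker contributes at most $2$ per chain.
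Red edges enter just once, in a telescoping sum which bounds the red degree by the span plus $2(d-1)$.
The outcome is the bound $6d-6$ (Theorem~\ref{thm:main}).

Two further sources deserve credit.
Guillemot and Marx~\cite[Proposition~7.1]{GM} had already used greedy merging and averaging to show that a permutation made of $t$ monotone subsequences has width at most $6t-5$, for the width measure that later inspired twin-width.
Their statement is about permutations only, but it is a direct precedent for our averaging step and for our constant.
The idea of following a cost which contractions elsewhere cannot increase appears in the oriented twin-width of Bonnet, Kim, Reinald and Thomass\'e~\cite{tww6}.
We use no result of these papers; our bound relies only on Dilworth's theorem.

\section{Preliminaries and formal definitions}\label{sec:prelim}

Let $P=(X,\leq)$ be a finite poset with $n=|X|\geq1$ vertices.
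Its \emph{width} is the largest size of a set of pairwise incomparable vertices.
We represent $P$, also as the input of algorithms, by the matrix with the entries
$$
a(u,v)=\begin{cases}
\phantom{-}1 & \text{if } u\leq v,\\
-1 & \text{if } v<u,\\
\phantom{-}0 & \text{if $u$ and $v$ are incomparable.}
\end{cases}
$$
This matrix is monotone:
\begin{equation}\label{eq:mono}
u'\leq u \ \text{ and }\ v\leq v' \quad\Longrightarrow\quad a(u,v)\leq a(u',v').
\end{equation}
Indeed, by transitivity, $a(u,v)=1$ forces $a(u',v')=1$, and $a(u',v')=-1$ forces $a(u,v)=-1$.

For $I,J\subseteq X$, the \emph{zone} $I\times J$ is the submatrix with the rows $I$ and the columns~$J$.
If $I$ and $J$ are disjoint, then $J\times I$ is the negated transpose of $I\times J$, so one of these zones is constant exactly when the other is.

\begin{definition}[Twin-width of a poset]\label{df:tww}
Two distinct parts $I,J$ of a partition of $X$ are joined by a \emph{red edge} if the zone $I\times J$ is not constant.
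The \emph{red degree} of a part is the number of red edges incident to it.
A \emph{contraction} replaces two parts by their union, and a \emph{contraction sequence} leads by $n-1$ contractions from the partition into singletons to~$\{X\}$.

The \emph{natural twin-width} of $P$ is the least $t$ such that, in some contraction sequence, every part of every partition has red degree at most~$t$.
The \emph{symmetric twin-width} is defined in the same way, except that a non-constant diagonal zone $I\times I$ adds one to the red degree of~$I$.
\end{definition}

Clearly, the symmetric twin-width exceeds the natural one by at most~$1$.

These are the two parameters of~\cite{BHarxiv}, although the natural twin-width is described there recursively, in terms of ``red posets''.
Under that description, a contracted vertex is below~$w$, above~$w$, or incomparable and not red-adjacent to~$w$, exactly when both of its constituents were; in all other cases it is red-adjacent to~$w$.
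By induction, the three listed states correspond to zones with all entries $1$, $-1$ and $0$, respectively.
So the red edges are those of Definition~\ref{df:tww}.

\section{Upper bound for posets of width \boldmath$d$}\label{sec:main}

We prove the main theorem of~\cite{BHarxiv} in the following stronger form.

\begin{theorem}\label{thm:main}
Every $n$-vertex poset of width $d$ has natural twin-width at most $6d-6$ and symmetric twin-width at most $6d-5$.
A contraction sequence witnessing both bounds can be computed in time $\cO(dn^2)$, and in time $\cO(n^2)$ if a partition into $d$ chains is given.
\end{theorem}

Dilworth's theorem~\cite{Dilworth} states that the least number of chains partitioning a finite poset equals its width.
We fix a partition of $X$ into $d$ chains, and until Section~\ref{sub:algo} the word \emph{chain} refers to one of these.
An \emph{interval} is a nonempty set of consecutive vertices of one chain, and an \emph{interval partition} is a partition of $X$ into intervals.
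Two of its parts are \emph{consecutive} if their union is an interval.

\begin{definition}[Markers and span]\label{df:span}
Let $\cR$ be an interval partition.
Its \emph{markers} are the minima of its parts, except for the $d$ minima of the chains.
Let $S$ be the set of markers.
For any interval $I$ of a chain $U$, not necessarily a part of~$\cR$, the \emph{span} of $I$ with respect to $\cR$ is
$$
\spn(I)=\sum_{z\in S\setminus U}\big(a(z,\max I)-a(z,\min I)\big).
$$
\end{definition}

By~\eqref{eq:mono}, every term of this sum is nonnegative.
The term of $z$ records how much the relation to $z$ changes from the bottom of $I$ to its top.

\subsection{Contracting by the span}

\begin{lemma}\label{lem:span}
Let $\cR$ be an interval partition.
\begin{enumerate}[a)]
\item Every part $I\in\cR$ has red degree at most $\spn(I)+2(d-1)$.
\item If $|\cR|>d$, then the union of some two consecutive parts has span at most $4(d-1)$.
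\end{enumerate}
\end{lemma}

\begin{proof}
a)
Let $U$ be the chain containing $I$, and let $x=\min I$ and $y=\max I$.
Every other part in $U$ lies entirely below or entirely above $I$, so it has no red edge to~$I$.

Consider a chain $V\neq U$ with the parts $J_1,\ldots,J_k$ from bottom to top.
Put $z_i=\min J_i$ for $i\leq k$, and $z_{k+1}=\max V$; see Figure~\ref{fig:zones}.
For $v\in J_i$ and $u\in I$ we have $z_i\leq v\leq z_{i+1}$ and $x\leq u\leq y$, and so \eqref{eq:mono} gives
$$
a(z_{i+1},x)\leq a(v,u)\leq a(z_i,y).
$$
Hence the integer $a(z_i,y)-a(z_{i+1},x)$ is nonnegative, and it is positive if the zone $J_i\times I$ is not constant.
The number of red edges from $I$ to the parts in $V$ is therefore at most
$$
\sum_{i=1}^{k}\big(a(z_i,y)-a(z_{i+1},x)\big)
=\underbrace{a(z_1,y)-a(z_{k+1},x)}_{\leq\,2}
\;+\sum_{i=2}^{k}\big(a(z_i,y)-a(z_i,x)\big).
$$
The vertices $z_2,\ldots,z_k$ are exactly the markers in~$V$.
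Summing over the $d-1$ chains $V\neq U$ proves the claim.

\smallskip
b)
In each chain, take the union of the first and the second part, of the third and the fourth part, and so on.
A chain with $k$ parts has $k-1$ markers and yields $\lfloor k/2\rfloor\geq(k-1)/2$ unions.
Altogether we get at least $|S|/2>0$ pairwise disjoint intervals.

Let $z$ be a marker and $U$ one of the $d-1$ chains not containing~$z$.
As $u$ moves up along $U$, the value $a(z,u)$ never decreases and stays between $-1$ and~$1$.
So $z$ contributes at most $2$ in total to the spans of our disjoint intervals in~$U$.
The spans of all our intervals thus sum to at most $2(d-1)|S|$, and the smallest of them is at most $4(d-1)$.
\end{proof}

\begin{figure}[tb]
$$
\begin{array}{cc|rrr|c}
 & & x & & y & \text{red edge to } I\\ \hline
J_1 & z_1 & 1 & 1 & 1 & \text{yes}\\
 & & 0 & 1 & 1 & \\ \hline
J_2 & z_2 & 0 & 0 & 1 & \text{yes}\\
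 & & 0 & 0 & 0 & \\ \hline
J_3 & z_3 & 0 & 0 & 0 & \text{no}\\ \hline
J_4 & z_4 & 0 & 0 & 0 & \text{yes}\\
 & z_5 & -1 & -1 & -1 & \\ \hline
\end{array}
$$
\caption{The zones between a chain $V$ with four parts (rows, least vertex first) and a three-vertex part $I$ (columns).
The markers $z_2,z_3,z_4$ contribute $1,0,0$ to the span of~$I$, and there are $1+2$ red edges.}
\label{fig:zones}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the bounds]
Start from the partition into singletons, in which every part has span~$0$.
While there are more than $d$ parts, contract two consecutive parts whose union has span at most $4(d-1)$; they exist by Lemma~\ref{lem:span}\,b).
Such a contraction deletes one marker and creates none, so it does not increase the span of any interval.
Hence all parts have span at most $4(d-1)$ at all times, and by Lemma~\ref{lem:span}\,a) their red degrees are at most $6(d-1)$.
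Once $d$ parts remain, contract them in any order; the red degrees are then at most $d-1$.
Counting the diagonal zones as well gives the bound $6d-5$.
\end{proof}

\subsection{Computing the contraction sequence}\label{sub:algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the running time]
Assume first that the chains are given.
We keep the parts of each chain in a sorted list, each part with its minimum and maximum.
For every two consecutive parts we store the span of their union.
One span is evaluated from Definition~\ref{df:span} in time $\cO(n)$, so the initialization takes time $\cO(n^2)$.

In each step we contract a pair with the least stored value.
We then subtract the term of the deleted marker from each stored value in the other chains, and evaluate afresh the at most two values involving the new part.
A step takes time $\cO(n)$, and the whole sequence takes time~$\cO(n^2)$.

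If the chains are not given, they can be found in time $\cO(dn^2)$.
This is known (see Felsner, Raghavan and Spinrad~\cite{FRS}), and for completeness we recall an argument, with a recursion as in~\cite{DKMRV}.
Take the bipartite graph on two copies of $X$ with an edge from $u$ in the first copy to $v$ in the second whenever $u<v$.
Matching each vertex to its successor in its chain identifies partitions into $c$ chains with matchings of size $n-c$~\cite{Fulkerson}.
Split $X$ into two halves and recursively find a minimum chain partition of each.
Together these have at most $2d$ chains, so at most $d$ augmenting paths turn the corresponding matching into a maximum one.
Each search for an augmenting path takes time $\cO(n^2)$.
As all subposets have width at most~$d$, the total time satisfies
$T(n)\leq T(\lfloor n/2\rfloor)+T(\lceil n/2\rceil)+\cO(dn^2)$, which gives $T(n)=\cO(dn^2)$.
\end{proof}

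\section{Conclusions}

The linear bound on the twin-width of a poset follows from Dilworth's theorem and the monotonicity~\eqref{eq:mono}, once the contractions are chosen by their span instead of their red degree.
Together with the lower bound of~\cite{BHarxiv}, Theorem~\ref{thm:main} places the largest natural twin-width of a poset of width $d$ between $d-1$ and $6(d-1)$.
The upper bound is not tight for $d=2$, where the exact value is~$2$~\cite{BHarxiv}.
We leave open the optimal leading constant for large~$d$.

\end{document}
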